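# Holonomy and Higher Order Symmetry in Lorentz Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentz manifolds on which some covariant derivative of the curvature tensor vanishes are classified, in every dimension and for every order of derivative. Such a manifold is either locally symmetric or locally the product of a Riemannian symmetric space and a plane wave with polynomial profile. This was known for the second and third derivatives. The same problem is solved for the Weyl projective and conformal tensors. Consequences are drawn for closed manifolds and for the determination of the connection by its unparameterised geodesics.

*Key words:* holonomy; Lorentz manifolds; $k$-symmetric spaces; plane waves; projective structure

*2020 Mathematics Subject Classification:* 53C29; 53C35; 53C50

## 1 Introduction

Cartan's locally symmetric spaces are those with $\nabla\mathrm{Riem}=0$. It is an old problem to find the spaces with $\nabla^k\mathrm{Riem}=0$ for some larger $k$. For positive definite metrics there are no new ones, by results of Nomizu and Ozeki [1] and Tanno [2]. In Lorentz signature there are the *plane waves*

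$$g_A=2\,du\,dv+\langle A(u)x,x\rangle\,du^2+|dx|^2,\qquad x\in\mathbb R^m, \tag{1.1}$$

in which the symmetric matrix $A(u)$ is a polynomial of degree $k-1$. There are also their products with Riemannian symmetric spaces. The problem is whether anything else occurs.

The Lorentz symmetric spaces were found by Cahen and Wallach [3]. Early work on higher derivatives is surveyed in [4]. Following Senovilla [5], the case $k=2$ was settled by Blanco, Sánchez and Senovilla [6] and by Alekseevsky and Galaev [7], and the case $k=3$ by Galaev [8]. To the author's knowledge the general case has remained open. For the Weyl conformal tensor $C$, Derdziński and Roter [9] solved the equation $\nabla C=0$, and no classification seems to be known for higher derivatives.

The problem is approached here from the work of Hall and Lonie [10, 11] on holonomy and projective equivalence (for later progress on projective equivalence see [12]). Their method has two ingredients. One is the sequence $\mathrm{Riem},\nabla\mathrm{Riem},\dots$, which generates the infinitesimal holonomy algebra. The other is a tensor with vanishing third covariant derivative, arising from their Lemma 5.1, which is then tested against the holonomy by the Ricci identity. The problem above asks when the sequence terminates, and the same kind of test will be applied to the curvature itself.

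It will be shown that the examples above are the only ones, for every $k$ and in every dimension (Theorem 7.1). For the equation $\nabla^kC=0$ the only further solutions are the conformally flat metrics and the plane waves in which just the trace-free part of $A$ is polynomial (Theorem 7.2). The proof treats all $k$ at once by counting only the derivatives taken along the wave fronts.

Section 2 fixes the notation and Section 3 collects the holonomy theory that is needed. The count of derivatives is introduced in Section 4. It is used in Section 5 to show that the wave fronts are flat, and in Section 6 to obtain the plane waves. Section 7 contains the classification and its consequences, and Section 8 a summary.

## 2 Notation and preliminary remarks

Throughout, $M$ is a connected smooth manifold of dimension $d\ge2$. Its metric $g$ has Lorentz signature unless it is called Riemannian. The curvature operators are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $R(X,Y,Z,V)=g(R(X,Y)Z,V)$. Vectors and covectors are identified through $g$. For symmetric 2-tensors $h,h'$ put

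$$(h\barwedge h')(X,Y,Z,V)=h(X,V)h'(Y,Z)+h(Y,Z)h'(X,V)-h(X,Z)h'(Y,V)-h(Y,V)h'(X,Z).$$

For $d\ge4$ one has $\mathrm{Riem}=C+S\barwedge g$, where $S$ is the Schouten tensor. For $d\ge 3$ the Weyl projective tensor $W$ is a linear function of $\mathrm{Riem}$ whose kernel is spanned by $g\barwedge g$.

The vector bundles used below are quotients of one parallel subbundle of a tensor bundle by another, with the induced connection. In $\nabla^js(X_1,\dots,X_j)$ the vector $X_1$ belongs to the last differentiation. A section $s$ is called **polynomial** if $\nabla^ks=0$ for some $k$.

Polynomial sections are preserved by sums, tensor products, $\nabla$, parallel bundle maps and restriction to totally geodesic submanifolds. If the image of $s$ under an injective parallel map is polynomial, so is $s$. *A polynomial section which vanishes on a non-empty open set vanishes on $M$*, because $(s,\nabla s,\dots,\nabla^{k-1}s)$ satisfies a linear differential equation along every curve.

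Given $X_1,\dots,X_j\in T_pM$, follow the geodesic with velocity $X_1$ for time $t_1$, then the geodesic whose velocity is the parallel transport of $X_2$ for time $t_2$, and so on. Let $s_p(t_1,\dots,t_j)$ be the value of $s$ at the end of this broken geodesic, transported back along it to $p$. Then

$$\partial_{t_1}^{\alpha_1}\cdots\partial_{t_j}^{\alpha_j}s_p(0)=\nabla^{|\alpha|}s(\underbrace{X_1,\dots,X_1}_{\alpha_1},\dots,\underbrace{X_j,\dots,X_j}_{\alpha_j}). \tag{2.1}$$

If $s$ is polynomial, then $s_p$ is a polynomial in $t_1,\dots,t_j$. Indeed it is a polynomial in $t_j$ whose coefficients are components of derivatives of $s$ at the previous vertex, and one proceeds by induction on $j$.

If $Q$ is a parallel curvature tensor, $\mathrm{Riem}$ is called *polynomial modulo $Q$* if its image in the quotient by $\mathbb RQ$ is polynomial.

**Lemma 2.1.** *Suppose that $\mathrm{Riem}$ is polynomial modulo $Q$, and that $\eta\otimes Q$ satisfies the second Bianchi identity for no non-zero covector $\eta$. Then $\mathrm{Riem}$ is polynomial. Also, for $d\ge3$ and $k\ge1$, $\nabla^kW=0$ if and only if $\nabla^k\mathrm{Riem}=0$.*

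*Proof.* The tensor $\nabla\mathrm{Riem}$ lies in the parallel subbundle defined by the second Bianchi identity. By hypothesis, the quotient map is injective on that subbundle. For the last statement take $Q=g\barwedge g$. ∎

Finally, let $(N,h)$ be a Riemannian symmetric space, possibly a point. On the product $g_A+h$ the null vector field $\partial_v$ is parallel, and the plane wave factor has curvature $-du^2\barwedge A$. For $j\geq1$,

$$\nabla^j\mathrm{Riem}=-du^{\otimes j}\otimes\big(du^2\barwedge A^{(j)}\big),\qquad 
\nabla^jC=-du^{\otimes j}\otimes\big(du^2\barwedge (A^{(j)}\oplus0)^\circ\big). \tag{2.2}$$

Here $A\oplus 0$ acts on $\mathbb R^m\oplus TN$, and $^\circ$ denotes the trace-free part. Flat factors of $N$ will always be absorbed into the plane wave.

## 3 Holonomy theory

In this section $M$ is simply connected, so parallel tensors correspond to invariants of the holonomy algebra. That algebra is *weakly irreducible* if it preserves no proper non-degenerate subspace. Three known results are needed; see also the survey [13].

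* If the holonomy algebra preserves a proper non-degenerate subspace, the metric is locally a product in the corresponding way (de Rham and Wu [14]).
* For $d\ge3$, the only irreducible subalgebra of $\mathfrak{so}(1,d-1)$ is the whole algebra [15].
* A weakly irreducible subalgebra of $\mathfrak{so}(1,d-1)$ which preserves a null line, without annihilating it, contains all the null rotations about that line [16].

The lemmas of this section are in substance due to Tanno [2] and Senovilla [5] (see also [7, 8]). Proofs are included because they are needed for all polynomial tensors.

**Lemma 3.1.** *Let $\mathfrak g\subset\mathfrak{so}(1,d-1)$ be weakly irreducible and annihilate no null vector. Then every $\mathfrak g$-invariant tensor is $\mathfrak{so}(1,d-1)$-invariant.*

*Proof.* If $d=2$, or $\mathfrak g$ is irreducible, then $\mathfrak g$ is the whole algebra. Otherwise $\mathfrak g$ preserves a null line. It contains the null rotations about this line and an element $\beta+\kappa$, where $\beta\neq0$ is a boost and $\kappa$ is a rotation commuting with $\beta$.

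On tensors, $\beta$ and $\kappa$ are semisimple with real and imaginary eigenvalues, respectively. So an invariant tensor is killed by $\beta$. Each null rotation forms an $\mathfrak{sl}_2$-triple with a multiple of $\beta$ and an opposite null rotation. A highest weight vector of weight zero is invariant, so the tensor is killed by the opposite null rotations too. The two families of null rotations generate $\mathfrak{so}(1,d-1)$. ∎

**Lemma 3.2.** *Let $g$ be Riemannian with irreducible holonomy, or Lorentz with weakly irreducible holonomy and no parallel null vector field. If $\mathrm{Riem}$ or $C$ is polynomial and not identically zero, then every polynomial tensor on $M$ is parallel.*

*Proof.* Otherwise there is a tensor $\tau$ with $\nabla\tau$ parallel and non-zero. At a point, the map $X\mapsto\nabla_X\tau$ commutes with the holonomy algebra. In the Lorentz case it commutes with $\mathfrak{so}(1,d-1)$, by Lemma 3.1. By complete reducibility there is an equivariant map $\Psi$ from tensors to vectors such that $X\mapsto\Psi(\nabla_X\tau)$ is the projection onto a non-zero invariant subspace. Extend $\Psi$ by parallel transport and put $V=\Psi\tau$. Then $\nabla V$ is this parallel projection.

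If $d=2$, then $V\ne0$ on a dense set and $R(X,Y)V=0$. So $g$ is flat, contrary to hypothesis.

If $d\ge3$, then $\nabla V=\mathrm{Id}$ and $V$ is a homothety. Its flow preserves the type $(1,3)$ tensors $\mathrm{Riem}$ and $C$ and their covariant derivatives. Let $K$, of type $(1,3+j)$, be the last non-zero derivative of the one assumed polynomial. Then

$$0=\mathcal L_VK=\nabla_VK+(2+j)K=(2+j)K,$$

which is a contradiction. ∎

**Lemma 3.3.** *A Riemannian manifold with polynomial curvature is locally symmetric. Every polynomial tensor on it is parallel along the non-flat de Rham factors, and hence is annihilated by all curvature operators.*

*Proof.* The first statement follows from Lemma 3.2 by local splitting and induction on the dimension. For the second, restrict the tensor to a slice of an irreducible non-flat factor. It becomes a direct sum of polynomial tensors of that factor, and Lemma 3.2 applies. ∎

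Let $F$ be tangent to a product of some of the non-flat factors. The curvature operators of these factors have common kernel $F^\perp$, and their ranges span $F$. Therefore *a polynomial vector field with values in $F$ vanishes, and a polynomial endomorphism preserves $F$ and $F^\perp$*.

## 4 Wave fronts and sections of finite order

In Sections 4 to 6, $M$ is simply connected, $d=m+2\ge3$, and $l$ is a parallel null vector field with $g(l,\cdot)=du$. The letter $n$ denotes any local vector field with $du(n)=1$. One has $R(l,\cdot)=0$.

The *screen bundle* $E=l^\perp/l$ has a positive definite metric and a metric connection, with curvature $R^E$. The hypersurfaces $u=\mathrm{const}$ are totally geodesic. Their local quotients by the flow of $l$ are Riemannian manifolds with tangent bundle $E$, called the *wave fronts*. Their curvature $R_0$ is the restriction of $R^E$ to $l^\perp$.

Every section $s$ met below is built from the curvature and functions of $u$. It is therefore invariant under the flow of $l$, that is, $\nabla_ls=0$. Such a section of a tensor power of $E$ is called a *screen tensor*. Write $Ds$ for $\nabla s$ with the derivative argument restricted to $l^\perp$. On screen tensors, $D$ is the Levi-Civita derivative of the wave fronts.

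A section $s$ on an open set is said to have **order** at most $r$ if

$$\nabla^js(X_1,\dots,X_j)=0\quad\text{for all } j\text{, whenever more than } r\text{ of the } X_i\text{ lie in } l^\perp .$$

The least such $r$ is written $\operatorname{ord}s$. Only the zero section has negative order. A screen tensor of finite order is polynomial on each wave front.

**Lemma 4.1.**

*(i) Polynomial sections have finite order, and functions of $u$ have order at most $0$. One has $\operatorname{ord}(s+s')\le\max(\operatorname{ord}s,\operatorname{ord}s')$ and $\operatorname{ord}(s\otimes s')\le\operatorname{ord}s+\operatorname{ord}s'$. Neither $\nabla$ nor a parallel map raises the order, and an injective parallel map preserves it.*

*(ii) The section $Ds$, and the section $(X,Y)\mapsto R(X,Y)\cdot s$ with $X\in l^\perp$, have order at most $\operatorname{ord}s-1$.*

*(iii) A screen tensor of finite order with $Ds=0$ has order at most $0$.*

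*Proof.* Part (i) follows from the Leibniz rule and $\nabla^jf(u)=f^{(j)}du^{\otimes j}$. Restricting a derivative argument to $l^\perp$ uses up one of the permitted arguments. Together with the Ricci identity this gives (ii).

For (iii), suppose $r=\operatorname{ord}s\ge1$. Choose $X_1,\dots,X_j$ at a point $p$, exactly $r$ of them in $l^\perp$, with $\nabla^js(X_1,\dots,X_j)\neq0$. Call $t_i$ *tangential* if $X_i\in l^\perp$. By (2.1), the Taylor series of $s_p(t)$ has degree exactly $r$ in the tangential variables. The part of degree $2r$ in the series of $|s_p(t)|^2$ is then a sum of squares of real formal power series, not all zero. So it is non-zero.

But $Ds=0$ makes $|s|^2$ locally a function of $u$. At the end of the broken geodesic $u=u(p)+\sum t_i\,du(X_i)$, which does not involve the tangential variables. This is a contradiction. ∎

The next lemma extracts a partial position vector from a tensor which varies linearly along the wave fronts.

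**Lemma 4.2.** *Let $s$ be a screen tensor of finite order with $D^2s=0$ and $Ds\not\equiv0$. Let $\Pi$ be the orthogonal projection of $E$ onto the orthogonal complement of $\{X:D_Xs=0\}$. On some non-empty open set, $\Pi$ is smooth, non-zero and of order $0$, and there is a section $y$ of $E$ of finite order such that*

*(i) $Dy=\Pi$;*

*(ii) every screen tensor $s'$ of finite order with $Ds'=Ds$ satisfies $\operatorname{ord}s'\ge\operatorname{ord}y$.*

*Proof.* Regard $L=Ds$ as a linear map on $E$. Since $DL=0$, it has order $0$, and the eigenvalues of $L^*L$ are locally functions of $u$. Restrict to an open set on which $L\neq0$ and on which $L^*L$ has constant rank and a constant number of distinct eigenvalues.

There is then a polynomial $q$, with coefficients smooth in $u$, such that $L^+=q(L^*L)L^*$ satisfies $L^+L=\Pi$. Both $L^+$ and $\Pi$ have order $0$. Put $y=L^+s$. Then $Dy=\Pi$ and $\operatorname{ord}y\le\operatorname{ord}s$.

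If $Ds'=Ds$, then $\operatorname{ord}(s'-s)\le0$ by Lemma 4.1(iii). Since $\operatorname{ord}s\ge1$, it follows that $\operatorname{ord}s'=\operatorname{ord}s$. ∎

The following hypothesis will cover both $\mathrm{Riem}$ and $C$.

> **(H)** $\mathrm{Riem}$ is polynomial modulo $Q=du^2\barwedge g$, and if $m=1$ it is polynomial.

The Ricci operator takes values in $l^\perp$. Reducing it modulo $l$ gives an $E$-valued 1-form $\omega$. Now $Q(X,Y,Z,V)=0$ for $Z,V\in l^\perp$, and the Ricci contraction of $Q$ is a multiple of $du^2$. So under (H) *the sections $R^E$, $R_0$ and $\omega$ are polynomial*.

## 5 Polynomial curvature and holonomy I

The first task is to remove the curvature of the wave fronts. The model to keep in mind is $2\,du\,dv+\phi(u)^2h$, with $h$ a round sphere. There the argument below shows that both $\phi$ and $\phi^{-2}$ must be polynomials.

**Theorem 5.1.** *If (H) holds and the holonomy algebra is weakly irreducible, then the wave fronts are flat.*

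*Proof.* By Lemma 3.3 the wave fronts are locally symmetric. Their Ricci operator $\rho$ is induced by the restriction of $\omega$ to $l^\perp$. An irreducible non-flat Riemannian symmetric space is Einstein with non-zero constant, so it is enough to prove that $\rho=0$.

Suppose not. Choose a small connected open set $U$ on which $\rho$ has constant non-zero rank and a constant number of distinct eigenvalues. These are smooth functions of $u$. Let $\mu$ be a non-zero eigenvalue, $F$ its eigenbundle and $\pi$ the orthogonal projection onto $F$.

On each wave front, $F$ is tangent to a product of non-flat factors and $D\pi=0$. Also $\pi$ is a polynomial in $\rho$ with coefficients depending on $u$, so it has finite order. The same then holds for

$$\theta=\mu^{-1}\pi\omega .$$

This is an $F$-valued 1-form which agrees with $\pi$ on $l^\perp$.

*Step 1: the derivative of $\theta$.* Write $\nabla\pi=du\otimes b$. The screen tensor $b$ has finite order, so it preserves $F$ and $F^\perp$ by the remark after Lemma 3.3. As the derivative of a projection it also interchanges them. Hence $b=0$, and $F$ is parallel in $E$.

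It follows that $\nabla_X\theta$ vanishes on $l^\perp$. So $(\nabla_X\theta)(Y)=-\tilde B(X)\,du(Y)$ for an $F$-valued 1-form $\tilde B$ of finite order with $\tilde B(l)=0$.

Its restriction to $l^\perp$ is a screen tensor $B$. By Lemma 3.3, $B$ kills $F^\perp$, commutes with the operators $R_0(X,Y)$, and satisfies $D_ZB=0$ for $Z\in F$. The difference $\tilde B-B\theta$ vanishes on $l^\perp$. It therefore equals $a\,du$ for a section $a$ of $F$ of finite order, and $a=0$ by the same remark. Thus

$$(\nabla_X\theta)(Y)=-B\theta(X)\,du(Y)\qquad\text{for all }X,Y. \tag{5.1}$$

*Step 2: the Bianchi identity.* Identify $F$ with $(\ker\theta)^\perp\subset l^\perp$ and take $n$ in $\ker\theta$. Let $X,Y,Z,V$ be sections of $F$. By (5.1), $\theta(\nabla_Xn)=BX$.

Since $D_ZB=0$ and $du(V)=0$, equation (5.1) also gives $\nabla^2\theta(Z,V)=0$. By the Ricci identity $\theta(R(Z,V)n)=0$, that is, $R(Y,n,Z,V)=0$. Differentiate this along $X$. The derivatives of $Y,Z,V$ lie in $F\oplus\mathbb Rl$ and contribute nothing, so

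$$(\nabla_XR)(Y,n,Z,V)=-R_0(Y,BX,Z,V).$$

The second Bianchi identity now gives

$$(\nabla_nR_0)(X,Y,Z,V)=-R_0(BX,Y,Z,V)-R_0(X,BY,Z,V)=-R_0\big((B+B^*)X,Y,Z,V\big).$$

The last equality holds because $B$ commutes with the curvature operators. Taking the trace over $Y$ and $V$ in the parallel bundle $F$ yields

$$B+B^*=-\frac{\mu'}{\mu}\,\mathrm{Id}\quad\text{on }F. \tag{5.2}$$

*Step 3: a broken geodesic.* Since $\pi$ is parallel, the sections $\mu\theta=\pi\omega$ and $\mu\pi=\pi\rho$ are polynomial on $U$. Fix $p\in U$, and let $\gamma(t)$ be the geodesic from $p$ with velocity $n\in\ker\theta$. Then $\mu(t)=\mu(\gamma(t))$ is a polynomial. In a parallel orthonormal frame of $F$ along $\gamma$, define $\Phi(t)$ by

$$\Phi'=\Phi B,\qquad\Phi(0)=\mathrm{Id}.$$

For $X\in F_p$ consider the broken geodesic with directions $n,X,n$. Put $\eta(t_1,t_2,t_3)=\theta_p(t_1,t_2,t_3)(n)$, in the notation of Section 2.

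By (5.1), on the first and third segments $\eta$ obeys the linear equation $\eta'=-B\eta$. In particular $\eta=0$ when $t_2=0$. On the second segment (5.1) gives $\partial_{t_2}\eta(t_1,0,0)=-B(t_1)X$. Differentiating the equation on the third segment with respect to $t_2$, at $t_2=0$, shows that $\partial_{t_2}\eta$ obeys the same linear equation along $\gamma$. Hence

$$\partial_{t_2}\eta(t_1,0,t_3)=-\Phi(t_1+t_3)^{-1}\Phi(t_1)B(t_1)X=-\Phi(t_1+t_3)^{-1}\Phi'(t_1)X .$$

Now $\mu(t_1+t_3)\,\eta$ is a polynomial in $t_1,t_2,t_3$, because $\mu\theta$ is a polynomial section. Setting $t_3=-t_1$ shows that $\Phi'$, and so $\Phi$, is a polynomial.

By (5.2), $\mu\,\Phi\Phi^*=\mu(0)\,\mathrm{Id}$. So both $\mu$ and $1/\mu$ are polynomials, and $\mu$ is constant. Then $\Phi$ is a real polynomial matrix with $\Phi\Phi^*=\mathrm{Id}$, and it too is constant. Hence $B(p)=0$.

*Step 4: conclusion.* All the eigenvalues of $\rho$ are therefore constant on $U$, and $\nabla\theta=0$ there. So on $U$ one has $\theta=q(\rho)\omega$ for a polynomial $q$ with constant coefficients. This formula defines a polynomial section on all of $M$, whose derivative vanishes on $U$ and hence on $M$.

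Its kernel is a proper parallel subbundle of $TM$. At points of $U$ it contains $l$ and a vector not orthogonal to $l$, so it is non-degenerate. This contradicts weak irreducibility. ∎

## 6 Polynomial curvature and holonomy II

The remaining curvature consists of two screen tensors, denoted by $P$ and $T$ as in [13]. The same argument handles both. If one of them varies along the wave fronts, it determines a position vector $y$. The Ricci identity for $y$ then reproduces the tensor with smaller order, which Lemma 4.2 forbids.

**Theorem 6.1.** *If (H) holds and the wave fronts are flat, then $g$ is locally a plane wave (1.1).*

*Proof.* Since $R_0=0$, the derivatives $D$ commute on screen tensors, and $R^E$ is determined by

$$P(X)=R^E(n,X)\in\mathfrak{so}(E),\qquad X\in E.$$

This screen tensor is polynomial and independent of $n$. The two Bianchi identities give

$$\langle P(X)Y,Z\rangle+\langle P(Y)Z,X\rangle+\langle P(Z)X,Y\rangle=0,\qquad (D_XP)(Y)=(D_YP)(X). \tag{6.1}$$

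*Step 1: $DP=0$.* Otherwise let $j\ge1$ be maximal with $G=D^jP\not\equiv0$. By (6.1), $G$ is symmetric in its $j+1$ arguments. Apply Lemma 4.2 to $s=D^{j-1}P$, obtaining $y$ and $\Pi$. By symmetry, $G$ is unchanged when $\Pi$ is applied to any one of these arguments.

By Lemma 4.1(ii), the section $Y\mapsto P(Y)y$ has order at most $\operatorname{ord}y-1$. So has $P(y)$, because (6.1) gives

$$\langle P(y)Y,Z\rangle=\langle P(Y)y,Z\rangle-\langle P(Z)y,Y\rangle .$$

In Cartesian coordinates $x$ on a wave front, $y=\Pi x+\mathrm{const}$ and $P(Y)=G(x,\dots,x,Y)/j!$ plus terms of lower degree. Thus $P(y)=G(x,\dots,x)/j!$ plus terms of lower degree, and $D^{j+1}(P(y))=(j+1)G$.

The tensor $s'=D^j(P(y))/(j+1)$ therefore satisfies $Ds'=G=Ds$ and $\operatorname{ord}s'<\operatorname{ord}y$. This contradicts Lemma 4.2(ii).

*Step 2: $P=0$.* By Step 1 and Lemma 4.1(iii), $\operatorname{ord}P\le0$. Lemma 4.1(ii) then gives $P(X)\cdot P=0$, that is,

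$$P\big(P(X)Y\big)=[P(X),P(Y)].$$

So at each point the subspace $K=\{X:P(X)=0\}$ is invariant under every $P(X)$, as is $K^\perp$. Also $P(X)X\in K$. For $X\in K^\perp$ this forces $P(X)X=0$.

The form $\langle P(X)Y,Z\rangle$ is thus totally skew on $K^\perp$, where it vanishes by (6.1). It vanishes for $X\in K$ by definition. It vanishes for $Y,Z\in K$ by (6.1). If one of $Y,Z$ lies in $K$ and the other in $K^\perp$, it vanishes by invariance. Hence $P=0$.

*Step 3: the tensor $T$.* Now $R^E=0$. By pair symmetry the whole curvature is determined by the symmetric screen tensor $TX=R(X,n)n \bmod l$. More precisely, $\mathrm{Riem}=du^2\barwedge T$, and for $X\in l^\perp$,

$$R(X,Y)Z=du(Y)\,du(Z)\,TX\quad\bmod l .$$

The second Bianchi identity says that $DT$ is totally symmetric. The tensor $Q$ corresponds to $T=\mathrm{Id}$. So by (H) the trace-free part $T^\circ$ is polynomial, and for $m=1$ so is $T$.

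Let $y$ be any section of $E$ of finite order with $Dy=\Pi$. For $X\in l^\perp$,

$$\big(R(X,Y)\cdot\nabla y\big)(Z)=-\nabla_{R(X,Y)Z}\,y=-du(Y)\,du(Z)\,\Pi TX .$$

Lemma 4.1(ii), applied to $\nabla y$, gives

$$\operatorname{ord}(\Pi T)\le\operatorname{ord}y-1. \tag{6.2}$$

*Step 4: $DT=0$.* Suppose first that, on some open set, $T$ has finite order and $DT\not\equiv0$. Let $j\ge1$ be maximal with $G=D^jT\not\equiv0$ there. Apply Lemma 4.2 to $s=D^{j-1}T$. Since $G$ is totally symmetric, $\Pi G=G$. So $s'=D^{j-1}(\Pi T)$ satisfies $Ds'=Ds$, while $\operatorname{ord}s'<\operatorname{ord}y$ by (6.2). This contradicts Lemma 4.2(ii), and settles the case $m=1$.

Now let $m\ge2$. If $DT^\circ\not\equiv0$, apply Lemma 4.2 to the last $D$-derivative of $T^\circ$ that is not annihilated by $D$. This gives an open set on which $DT\not\equiv 0$, and on which, by (6.2), $\Pi T$ has finite order for some $\Pi\neq0$ of order $0$. Since

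$$\operatorname{tr}(\Pi T)-\operatorname{tr}(\Pi T^\circ)=\frac{\operatorname{rank}\Pi}{m}\operatorname{tr}T,$$

the tensor $T$ has finite order there. This has just been excluded. So $DT^\circ=0$ and $DT=\eta\otimes\mathrm{Id}$ for some covector $\eta$. The symmetry of $DT$ and $m\geq 2$ give $\eta=0$.

*Step 5: the metric.* Near a point $p$ choose $e_1,\dots,e_m\in l^\perp$ representing a parallel orthonormal frame of $E$. The 2-forms $du\wedge e_i$ are parallel. By Step 4 the matrix of $T$ depends only on $u$; call it $-A(u)$.

Map $T_pM$ isometrically to the tangent space of $g_A$ at $(u(p),0,0)$, sending $l$ to $\partial_v$ and $e_i$ to $\partial_{x^i}$. Along corresponding radial geodesics $u$ is the same affine function. So the two curvature tensors have the same components in parallel frames. By Cartan's theorem on the determination of a metric by these components [17, Chapter 1], the two metrics are locally isometric. ∎

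## 7 The classification and its consequences

The preceding results can now be assembled. Here $M$ need not be simply connected. To say that $g$ is *locally* a given metric means that this holds near every point of $M$.

**Theorem 7.1.** *Let $(M,g)$ be a connected Lorentz manifold of any dimension and let $k\ge2$. Then $\nabla^k\mathrm{Riem}=0$ and $\nabla^{k-1}\mathrm{Riem}\not\equiv0$ if and only if $g$ is locally a product $g_A+h$, where $A(u)$ is a polynomial of degree $k-1$ and $h$ is a Riemannian symmetric space, possibly a point. For $d\ge3$ the same statement holds with $W$ in place of $\mathrm{Riem}$.*

*Proof.* These products have the stated property by (2.2). For the converse, it will be shown by induction on $d$ that polynomial curvature makes $g$, near each point, either symmetric or of the form $g_A+h$. Work in a simply connected neighbourhood of the point.

If its holonomy is not weakly irreducible, the metric splits locally. One factor is Riemannian, and is locally symmetric by Lemma 3.3. The other is a timelike line or a Lorentz manifold of smaller dimension, to which the induction applies.

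If the holonomy is weakly irreducible and there is no parallel null vector field, then $\nabla\mathrm{Riem}=0$ by Lemma 3.2. If there is such a field, then either $d=2$ and $g$ is flat, or Theorems 5.1 and 6.1 show that $g$ is locally a plane wave. This completes the induction.

Under the hypothesis of the theorem, $\nabla^{k-1}\mathrm{Riem}$ is parallel and nowhere zero. So the symmetric alternative never occurs, and (2.2) shows that $A$ has degree $k-1$. The statement for $W$ follows from Lemma 2.1. ∎

**Theorem 7.2.** *Let $(M,g)$ be a connected Lorentz manifold with $d\ge4$ and let $k\ge1$. Then $\nabla^kC=0$ if and only if one of the following holds:*

*(i) $C=0$;*

*(ii) $g$ is locally symmetric;*

*(iii) $g$ is locally $g_A+h$, with $h$ a Riemannian symmetric space, where the trace-free part $A^\circ$ is a polynomial of degree less than $k$, and so is $A$ itself unless $h$ is a point.*

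*Proof.* Sufficiency follows from (2.2). For necessity, pass to the universal cover and suppose $C\not\equiv0$. There are three cases.

Suppose the holonomy is not weakly irreducible. Then $g=g_1+g_2$ for an orthogonal parallel splitting of $TM$, and $\mathrm{Riem}$ has no mixed components. If $S\barwedge g$ has no mixed components, then $S$ is block diagonal and

$$S(X,X')g(Y,Y')+g(X,X')S(Y,Y')=0$$

for $X,X'$ in the first summand and $Y,Y'$ in the second. So $S$ is a multiple of $g_1-g_2$. Hence $\mathrm{Riem}$ is polynomial modulo $Q=g_1\barwedge g_1-g_2\barwedge g_2$.

Let $\eta$ be a covector with a non-zero component $\eta_1$ on, say, the first summand. If the second summand has dimension at least $2$, the Bianchi sum of $\eta_1\otimes(g_2\barwedge g_2)$ is non-zero. If not, the first has dimension at least $3$, and the Bianchi sum of $\eta_1\otimes(g_1\barwedge g_1)$ is non-zero. The terms in the Bianchi sum of $\eta\otimes Q$ have different types with respect to the splitting, so they cannot cancel. By Lemma 2.1, $\mathrm{Riem}$ is polynomial. Theorem 7.1 and (2.2) now give (ii) or (iii).

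Suppose next that the holonomy is weakly irreducible with no parallel null vector field. By Lemmas 3.2 and 3.1, $C$ is invariant under $\mathfrak{so}(1,d-1)$. It is then a multiple of $g\barwedge g$ and, being trace-free, is zero. So this case does not occur.

Finally, suppose the holonomy is weakly irreducible with a parallel null vector field $l$. Then $R(l,\cdot)=0$. A tensor $S\barwedge g$ has this property exactly when

$$Sl\wedge Y+l\wedge SY=0\quad\text{for all }Y.$$

Wedging with $l$ gives $Sl=cl$. It follows that $S+cg$ is a multiple of $du^2$, and evaluating on $l$ gives $c=0$. So $C$ determines $\mathrm{Riem}$ modulo $du^2\barwedge g$, and (H) holds. Theorems 5.1 and 6.1, with (2.2), give (iii). ∎

For $k=1$ this recovers the Lorentz case of [9]. The global consequences are as follows.

**Theorem 7.3.**

*(i) A complete, simply connected Lorentz manifold with polynomial, non-parallel curvature is isometric to the product of $(\mathbb R^{m+2},g_A)$, with $A$ a non-constant polynomial, and a simply connected Riemannian symmetric space.*

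*(ii) On a closed Lorentz manifold, $\nabla^k\mathrm{Riem}=0$ implies $\nabla\mathrm{Riem}=0$, and $\nabla^kC=0$ implies $\nabla C=0$.*

*Proof.* (i) By Theorem 7.1 the metric is analytic and locally isometric to such a product. The product is complete, since the geodesic equations of $g_A$ reduce to a linear system. A local isometry between complete, simply connected analytic manifolds extends to a global one [18, Chapter VI].

(ii) Suppose the conclusion fails. Then either $g$ is locally $g_A+h$ with $A$ a non-constant polynomial, or it is locally $g_A$ with $A^\circ$ a non-constant polynomial. On a dense set the curvature operators include a non-zero null rotation about $\partial_v$, so the parallel null direction is unique. The universal cover therefore carries a function $u$ with parallel null gradient. Each deck transformation acts by $u\mapsto au+b$.

Put $f=\operatorname{tr}A^2$ in the first case and $f=\operatorname{tr}(A^\circ)^2$ in the second. The factor $h$ is singled out by the non-zero Ricci eigenvalues, so the tensor $f\,du^{\otimes4}$ is determined by the metric. Also $f$ is a polynomial in $u$ of positive degree. Hence $a^4f(au+b)=f(u)$.

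It follows that $a=\pm1$ and that the mean $u_0$ of the roots of $f$ is fixed. So $(u-u_0)^2$ descends to $M$ and attains a maximum. Since $du$ never vanishes, this maximum is $0$ and $u$ is constant, which is absurd. ∎

The last result returns to the question studied in [10]. For $\mathrm{Riem}$, rigidity statements of this kind go back to Sinyukov's theorem on symmetric spaces and its extensions (see [19]). The classification gives a short proof for all three tensors.

**Theorem 7.4.** *Suppose that one of $\mathrm{Riem}$, $W$ and $C$ is polynomial but not parallel. Then every metric with the same unparameterised geodesics as $g$ has the same Levi-Civita connection.*

*Proof.* By [10, Section 5], such a metric gives a symmetric tensor $a$ and a vector field $\lambda$ with $\nabla_Xa=X\odot\lambda$, where $X\odot Y=X\otimes Y+Y\otimes X$. The two connections agree if $\lambda=0$. The Ricci identity reads

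$$R(X,Y)\cdot a=Y\odot\nabla_X\lambda-X\odot\nabla_Y\lambda .$$

Locally $g=g_A+h$, with $A\ne0$ on a dense set. Putting $X=l=\partial_v$ gives $Y\odot\nabla_l\lambda=l\odot\nabla_Y\lambda$ for all $Y$. So $\nabla\lambda=c\,\mathrm{Id}$, and therefore $R(X,Y)\cdot a=0$.

Next, $R(X,Y)\lambda=dc(X)Y-dc(Y)X$. Taking $X=l$ gives $dc=0$, so $R(X,Y)\lambda=0$.

For $Z\in l^\perp$ one has $\nabla_Z\mathrm{Riem}=0$ by (2.2). Differentiating $R(X,Y)\cdot a=0$ along $Z$ therefore gives $(R(X,Y)Z)\odot\lambda=0$. Wherever $A\neq0$, the vectors $X,Y,Z$ can be chosen with $R(X,Y)Z\ne0$. So $\lambda=0$ on a dense set, and hence on $M$. ∎

## 8 Conclusions

In Lorentz signature the equations $\nabla^k\mathrm{Riem}=0$, $\nabla^kW=0$ and $\nabla^kC=0$ have been solved for every $k$ and in every dimension. Apart from symmetric and conformally flat spaces, the solutions are the plane waves described above and their products with Riemannian symmetric spaces. On closed manifolds each equation reduces to the case $k=1$.

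In four dimensions there is no room for a non-flat symmetric factor. So a space-time on which one of these tensors is polynomial but not parallel is locally a plane wave. In the notation of [10], its holonomy type is $R_3$ if the ranges of the matrices $A(u)$ lie in one fixed line, and $R_8$ otherwise. For no other holonomy type can the sequence $\mathrm{Riem},\nabla\mathrm{Riem},\dots$ terminate unless the space-time is locally symmetric.

The signature is essential. For the neutral metric $2\,du\,dv+2\,ds\,dt+H(u,s)\,du^2$, the forms $du$ and $ds$ are parallel and the curvature is a constant multiple of $H_{ss}(du\wedge ds)^{\otimes2}$. Every polynomial $H$ then gives polynomial curvature, which may vary in two independent directions. The argument above uses the positive definiteness of the screen, and it does not give a classification in higher index.
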